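\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathcal{C}_a}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fs}{\dim_F^{\theta}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fourier dimensions of complementary sets]{Attainable and almost sure Fourier dimensions of complementary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a positive sequence with sum $1$. Its complementary sets are the compact sets left when disjoint open intervals of lengths $a_j$ are removed from $[0,1]$. With no further assumption on $a$, we find all the values that the Fourier dimension takes on these sets, and its almost sure value when the intervals are put in random order. The largest value is the lower growth exponent of $\sum_j|1-e^{2\pi i\xi a_j}|$, and the almost sure value is that of $|\sum_j(1-e^{2\pi i\xi a_j})|$. Both results extend to the whole Fourier spectrum, whose Hausdorff endpoint gives the dimension theorems of Besicovitch--Taylor and of Hawkes. Random rearrangements of a doubling sequence are Salem sets, but in general a random order does not give the best Fourier decay. We also obtain the Fourier dimension of the range of every driftless subordinator.
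\end{abstract}

\maketitle

\section{Introduction}

The Fourier dimension of a set records how quickly the Fourier transform of a measure on the set can decay. It never exceeds the Hausdorff dimension, and the sets for which the two agree are named after Salem \cite{Sa}; see \cite{Ka,Ma} for background. Unlike the dimensions defined by covers, it responds to arithmetic structure. The middle-third Cantor set, for example, has Fourier dimension zero. Fraser \cite{Fr} has joined the Fourier and Hausdorff dimensions by a one-parameter family, the Fourier spectrum. In this paper we determine how these dimensions are constrained by the lengths of the gaps of a subset of the line.

A \emph{gap sequence} is a sequence $a=(a_j)_{j\ge1}$ of positive numbers with sum $1$. Removing disjoint open intervals of lengths $a_j$ from $[0,1]$ leaves a compact null set, called a \emph{complementary set} or \emph{rearrangement} of $a$. We write $\Ca$ for the family of these sets. For each notion of dimension there are two basic questions: which values does it take on $\Ca$, and which value is typical?

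The first question goes back to Besicovitch and Taylor \cite{BT}, who showed that the Hausdorff dimensions fill the interval $[0,\dim_HC_a]$, where $C_a$ is the Cantor set associated with $a$. It has since been studied for the packing dimension \cite{HMZ}, the Assouad dimensions \cite{GHM}, the $\Phi$-dimensions \cite{GHMPhi} and the intermediate dimensions \cite{AM}, in several cases under regularity assumptions on $a$. The recent survey \cite{ACM} describes this work. Throughout it, $C_a$ is an extremal set.

The second question was raised by Hawkes \cite{Haw}. He put the gaps in a uniformly random order and found that the Hausdorff dimension is almost surely as large as possible. Garc\'ia, Hare and Mendivil \cite{GHMas}, whose paper is our starting point, studied the Assouad-like dimensions of this random set for level comparable sequences. They found that the upper $\Phi$-dimension is almost surely that of $C_a$ for large $\Phi$, and is $1$ for small $\Phi$.

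To our knowledge neither question has been answered for the Fourier dimension, which is not among the notions covered in \cite{ACM}. The closest earlier result is that of Kahane and Mandelbrot \cite{KM}: the range of a stable subordinator is a Salem set. That range is a random rearrangement of one particular random sequence. Here the lengths are prescribed, and only their order is free.

We answer both questions for every gap sequence. Write $e(x)=e^{2\pi ix}$ and, for $\xi\ge0$,
\begin{gather*}
H_a(\xi)=\sum_j\min(1,\xi a_j),\qquad V_a(\xi)=\sum_j|1-e(\xi a_j)|,\\
\psi_a(\xi)=\sum_j\bigl(1-e(\xi a_j)\bigr).
\end{gather*}
In this notation the Besicovitch--Taylor bound is
\[
\dim_HC_a=\liminf_{\xi\to\infty}\frac{\log(1+H_a(\xi))}{\log\xi}.
\]
The following statement collects our main results, Theorems \ref{thm:as} and \ref{thm:max}.

\begin{theorem*}
Let $a$ be any gap sequence.

(i) The Fourier dimensions of the sets in $\Ca$ form the interval $[0,\beta(a)]$, where
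\[
\beta(a)=\liminf_{\xi\to\infty}\frac{\log(1+V_a(\xi))}{\log\xi}.
\]

(ii) Almost every $E\in\Ca$ has Fourier dimension
\[
\alpha(a)=\liminf_{\xi\to\infty}\frac{\log(1+|\psi_a(\xi)|)}{\log\xi}.
\]

(iii) The same holds for the Fourier spectrum at each $\theta\in[0,1]$, with $\beta(a)$ and $\alpha(a)$ replaced by the indices $\ind_\theta V_a$ and $\ind_\theta|\psi_a|$ of Definition \ref{def:ind}. A single perfect set in $\Ca$ attains the maximum for all $\theta$.
\end{theorem*}

At $\theta=1$ both indices equal $\dim_HC_a$, so (iii) contains the dimension theorems of Besicovitch--Taylor and Hawkes. The other endpoint behaves differently, since neither $C_a$ nor the random set need be extremal. In Section \ref{sec:ex} we give a sequence with $\alpha(a)=1/4$, $\beta(a)=1/2$ and $\dim_HC_a=3/5$. The three numbers do agree for doubling sequences, a class which includes all the level comparable sequences of \cite{GHMas}.

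\begin{corollary}\label{cor:intro}
If $a$ is doubling, then almost every $E\in\Ca$ is a Salem set of dimension $\dim_HC_a$, and $\Ca$ contains a Salem set of every smaller dimension.
\end{corollary}

Thus shuffling the gaps of the middle-third Cantor set produces a Salem set of dimension $\log2/\log3$. We also extend the theorem of Kahane and Mandelbrot to a formula valid for all driftless subordinators (Corollary \ref{cor:sub}). Up to a power of $\log\xi$, we decide when the gap lengths force a set to be a set of uniqueness for trigonometric series (Corollary \ref{cor:max}).

The proofs have three ingredients. The first bounds the Fourier decay of \emph{every} measure on a set $E$ by counting how often $e(\xi x)$ changes direction as $x$ runs through $E$. It is a quantitative relative of Rajchman's theorem on $H$-sets \cite[Ch.~IX]{Zy}, and it was suggested by Rubio de Francia's inequality \cite{RdF}, although we do not use that result. The second is a telescoping identity, which writes $\psi_a(\xi)$ times the Fourier transform of the natural random measure in terms of martingales. The third explains how to do better than the random order. We show that the gaps can be glued into blocks so as to remove the cancellation in $\psi_a(\xi)$, up to logarithmic factors, at all frequencies simultaneously. This is possible because about $\log Q$ sign patterns are enough to serve all frequencies up to $Q$.

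\section{Background}

\subsection{The Fourier spectrum and growth indices}

All measures are Borel probability measures on $\mathbb R$, and $\wh\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. Since $|\wh\mu|$ is even, it is enough to estimate it for $\xi>0$. We take $\sup\emptyset=0$ and $L^{1/0}=L^\infty$.

\begin{definition}[\cite{Fr}]
For $\theta\in[0,1]$, the \textbf{Fourier spectrum} of a measure $\mu$ is
\[
\fs\mu=\sup\bigl\{s\ge0:\ \xi^s|\wh\mu(\xi)|^2\in L^{1/\theta}([1,\infty),d\xi/\xi)\bigr\}.
\]
For a compact set $E\subseteq\mathbb R$, $\fs E$ is the supremum of $\min(1,\fs\mu)$ over the measures $\mu$ supported on $E$.
\end{definition}

The function $\theta\mapsto\fs E$ is non-decreasing. Its value at $0$ is the \textbf{Fourier dimension} $\dim_FE$, and its value at $1$ is $\dim_HE$; see \cite[Section 1]{Fr}. The set $E$ is \textbf{Salem} if these two values agree.

\begin{notation}
We write $f\lesssim g$ if $f\le Cg$ for some constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants may depend on the sequence, the measure and the outcome of a random experiment, but never on the frequency $\xi$.
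\end{notation}

\begin{definition}\label{def:ind}
Let $W:[1,\infty)\to[0,\infty)$ be measurable, with $W(\xi)\lesssim\xi$. Its \textbf{index} at $\theta\in[0,1]$ is
\[
\ind_\theta W=\sup\Bigl\{s\ge0:\ \frac{\xi^s}{1+W(\xi)}\in L^{1/\theta}([1,\infty),d\xi/\xi)\Bigr\}.
\]
For $\theta=0$ we ask that the function be bounded everywhere, so that
\[
\ind_0W=\liminf_{\xi\to\infty}\frac{\log(1+W(\xi))}{\log\xi}.
\]
\end{definition}

In particular $\alpha(a)=\ind_0|\psi_a|$ and $\beta(a)=\ind_0V_a$.

\subsection{Basic properties}

Put
\[
\|f\|_{n,\theta}=\Bigl(2^{-n}\int_{2^n}^{2^{n+1}}|f(\xi)|^{1/\theta}\,d\xi\Bigr)^{\theta},\qquad \|f\|_{n,0}=\sup_{[2^n,2^{n+1}]}|f|.
\]
Splitting the defining integrals into dyadic pieces gives
\begin{equation}\label{eq:dyadic}
\fs\mu=\liminf_{n}\frac{-\log_2\||\wh\mu|^2\|_{n,\theta}}{n},\quad
\ind_\theta W=\liminf_{n}\frac{-\log_2\|\frac1{1+W}\|_{n,\theta}}{n}.
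\end{equation}

\begin{proposition}\label{prop:basic}
(i) The function $\theta\mapsto\ind_\theta W$ is non-decreasing and concave, with values in $[0,1]$. It is constant if $W$ is non-decreasing.

(ii) If $1+W_1\lesssim(\log\xi)^C(1+W_2)$ for large $\xi$, then $\ind_\theta W_1\le\ind_\theta W_2$. If $|\wh\mu|^2\lesssim(\log\xi)^C/(1+W)$ for large $\xi$, then $\fs\mu\ge\ind_\theta W$.

(iii) If $0<s<\min(1,\fs\mu)$, then $R^{-1}\int_{-R}^R|\wh\mu|^2\lesssim R^{-s}$ for $R\ge1$, and $\mu$ has no atoms.
\end{proposition}

\begin{proof}
By H\"older's inequality, $\log\|f\|_{n,\theta}$ is non-increasing and convex in $\theta$. With this, (i) and (ii) follow from \eqref{eq:dyadic}. In (iii) we have $\||\wh\mu|^2\|_{n,1}\le\||\wh\mu|^2\|_{n,\theta}\lesssim2^{-ns}$. Summing over $n$ gives the estimate, and Wiener's lemma then excludes atoms.
\end{proof}

A closed set $E\subseteq[0,1]$, regarded modulo $1$, is a \textbf{set of uniqueness} if no non-trivial trigonometric series converges to zero at every point outside $E$. Otherwise it is a \textbf{set of multiplicity}. We use three classical facts \cite[Ch.~IX]{Zy}.
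\begin{itemize}
\item A closed null set which supports a measure with $\wh\mu(\xi)\to0$ is a set of multiplicity.
\item (Rajchman) If $\{e(nx):x\in E\}$ misses a fixed open arc for infinitely many integers $n$, then $E$ is a set of uniqueness.
\item (Bari) A countable union of closed sets of uniqueness is a set of uniqueness.
\end{itemize}

\section{Complementary sets and the random model}

\subsection{The associated Cantor set and the gap sums}

The family $\Ca$ does not depend on how $a$ is enumerated. If $a$ is listed in decreasing order, the \textbf{associated Cantor set} $C_a$ is obtained by arranging the gaps along a binary tree in which $j$ has children $2j$ and $2j+1$. Gap $2j$ and its descendants lie to the left of gap $j$, and gap $2j+1$ and its descendants lie to the right. A decreasing sequence is \textbf{doubling} if $a_j\le\kappa a_{2j}$ for some $\kappa$ and all $j$.

It is known that $\dim_HC_a=\underline{\dim}_BC_a$ (see \cite{GMS} and \cite[Section 3]{ACM}). The $r$-neighbourhood of a set in $\Ca$ has length $2r(1+H_a(1/2r))$, and $H_a$ is non-decreasing. Hence
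\begin{equation}\label{eq:BT}
\dim_HC_a=\ind_\theta H_a\qquad\text{for all }\theta\in[0,1].
\end{equation}

For $A\subseteq\N$ put $\psi_A(\xi)=\sum_{j\in A}(1-e(\xi a_j))$, so that $\psi_\N=\psi_a$. The functions $\psi_A$, $V_a$ and $H_a$ are $2\pi$-Lipschitz, and
\begin{equation}\label{eq:chain}
|\psi_A|\le V_a\le2\pi H_a\le2\pi\xi .
\end{equation}
Let $u_j=u_j(\xi)\in(-1/2,1/2]$ be congruent to $\xi a_j$ modulo $1$. Then
\[
4|u_j|\le|1-e(\xi a_j)|\le2\pi|u_j|.
\]
Finally, let $n_a(\xi)=\#\{j:\xi a_j>1/2\}$.

\begin{lemma}
For all $A\subseteq\N$ and $\xi\ge0$,
\begin{gather}
16\sum_{j\in A}u_j^2\le\sum_{j\in A}|1-e(\xi a_j)|^2\le2|\psi_A(\xi)|,\label{eq:sq}\\
\Bigl|\sum_{j\in A}u_j\Bigr|\le|\psi_A(\xi)|,\label{eq:lin}\\
H_a(\xi)\le|\psi_a(\xi)|+2n_a(\xi).\label{eq:H}
\end{gather}
\end{lemma}

\begin{proof}
The middle sum in \eqref{eq:sq} equals $2\re\psi_A$. For real $u$ we have
\begin{equation}\label{eq:taylor}
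|1-e(u)+2\pi iu|\le2\pi^2u^2,
\end{equation}
so $2\pi|\sum_Au_j|\le(1+\pi^2/4)|\psi_A|$ by \eqref{eq:sq}. This gives \eqref{eq:lin}. Since $u_j=\xi a_j$ when $\xi a_j\le1/2$, we have $H_a\le n_a+|\sum_ju_j|+n_a/2$, which gives \eqref{eq:H}.
\end{proof}

\subsection{Merging gaps}

Suppose that $\N$ is partitioned into infinitely many non-empty blocks $B_\lambda$. The numbers $b_\lambda=\sum_{j\in B_\lambda}a_j$ form a gap sequence $b$, which we call a \textbf{merging} of $a$. A merging of $b$ is again a merging of $a$. Since $x\mapsto|1-e(x)|$ is subadditive, $|\psi_b|\le V_b\le V_a$.

\begin{lemma}\label{lem:fill}
Let $b$ be a merging of $a$ and let $F\in\mathcal C_b$. There is $E\in\Ca$ with $\fs E=\fs F$ for all $\theta$. If all the blocks are infinite, then $F$ is also contained in a perfect set belonging to $\Ca$.
\end{lemma}

\begin{proof}
Fill the gap of $F$ of length $b_\lambda$ with intervals of lengths $a_j$, $j\in B_\lambda$, laid end to end. This gives $E\in\Ca$ with $F\subseteq E$ and $E\setminus F$ countable. By Proposition \ref{prop:basic}(iii), a measure on $E$ with $\fs\mu>0$ is supported on $F$. For the last statement, fill each gap instead with the Cantor set associated with $(a_j)_{j\in B_\lambda}$. The resulting set is the closure of a union of perfect sets.
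\end{proof}

\subsection{The random model}

We use the model of Hawkes \cite{Haw}. Let $\omega_1,\omega_2,\dots$ be independent and uniform on $[0,1]$, and put
\[
X(t)=\sum_{j:\,\omega_j\le t}a_j,\qquad J_j=\bigl(X(\omega_j)-a_j,X(\omega_j)\bigr),\qquad K_\omega=[0,1]\setminus\bigcup_jJ_j .
\]
Almost surely the $\omega_j$ are distinct. Then $K_\omega\in\Ca$, and $J_i$ is to the left of $J_j$ exactly when $\omega_i<\omega_j$. A statement about \textbf{almost every} $E\in\Ca$ is an almost sure statement about $K_\omega$. The image $\mu_\omega$ of Lebesgue measure on $[0,1]$ under $X$ is supported on $K_\omega$.

For fixed $n$, let $\sigma$ be the permutation of $\{1,\dots,n\}$ with $\omega_{\sigma(1)}<\dots<\omega_{\sigma(n)}$. It is uniformly distributed. Let $\mathcal F_k$ be generated by $\sigma(1),\dots,\sigma(k)$. The martingales in the next lemma are familiar from sampling without replacement; see \cite{Se}.

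\begin{lemma}\label{lem:sample}
Let $z_1,\dots,z_n\in\mathbb C$ and $v=\sum|z_j|^2$. For $0\le k<n$ put
\[
m_k=\frac1{n-k}\sum_{i>k}z_{\sigma(i)},\qquad d_{k+1}=z_{\sigma(k+1)}-m_k .
\]
Then $(d_k)$ is a martingale difference sequence with $\E(|d_{k+1}|^2\,|\,\mathcal F_k)\le v/(n-k)$ and $\E|d_{k+1}|^2\le v/n$. Moreover
\[
m_k-m_{k-1}=-\frac{d_k}{n-k}\quad(1\le k<n),\qquad \E\sum_{k<n}|m_k|\le\Bigl|\sum_jz_j\Bigr|+3\sqrt v .
\]
\end{lemma}

\begin{proof}
We have $m_k=\E(z_{\sigma(k+1)}\,|\,\mathcal F_k)$, and a variance is at most the second moment. This gives the claims about $d_k$. The identity follows from $(n-k+1)m_{k-1}=z_{\sigma(k)}+(n-k)m_k$. By orthogonality it implies
\[
\E|m_k-m_0|^2\le\frac vn\sum_{i\le k}\frac1{(n-i)^2}\le\frac{2v}{n(n-k)}.
\]
Take square roots and sum over $k$, using $nm_0=\sum z_j$ and $\sum_{r\le n}r^{-1/2}\le2\sqrt n$.
\end{proof}

Our concentration estimates rest on Freedman's inequality.

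\begin{theorem}[{\cite[Theorem 1.6]{Fd}}]
Let $(M_k)$ be a real martingale with $M_0=0$, whose increments are bounded in modulus by $K$ and have conditional variances adding up to at most $v$. Then for $x>0$,
\[
\PP(M_k\ge x\text{ for some }k)\le\exp\Bigl(-\frac{x^2}{2(v+Kx)}\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:fr}
If $(M_k)$ is a complex martingale satisfying these hypotheses with $K=4$, then for every $\tau>0$,
\[
\PP\Bigl(\sup_k|M_k|>2\sqrt{v\tau}+12\tau\Bigr)\le4e^{-\tau}.
\]
\end{corollary}

\begin{proof}
Apply the theorem with $x=\sqrt{2v\tau}+8\tau$ to $\pm\re M_k$ and $\pm\operatorname{Im}M_k$.
\end{proof}

\section{Upper bounds for Fourier dimensions}

\subsection{A bound for all measures on a set}

\begin{definition}
Let $E\subseteq[0,1]$ be compact and non-empty. The \textbf{turning number} $T_E(\xi)$ is the largest $q$ for which there are points $x_1<\dots<x_q$ in $E$ with $|e(\xi x_{i+1})-e(\xi x_i)|>1/2$ for all $i<q$.
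\end{definition}

Clearly $1\le T_E(\xi)\le1+4\pi\xi$, and $T_E$ is lower semicontinuous.

\begin{theorem}\label{thm:turn}
Let $E\subseteq[0,1]$ be compact and non-empty.

(i) For every $\theta\in[0,1]$ we have $\fs E\le\ind_\theta T_E$.

(ii) If $T_E$ is bounded along a sequence of integers tending to infinity, then $E$ is a set of uniqueness.
\end{theorem}

\begin{corollary}\label{cor:upper}
Every $E\in\Ca$ satisfies $T_E\le1+2V_a$, and hence $\fs E\le\ind_\theta V_a$.
\end{corollary}

\begin{proof}
If $x<y$ belong to the null set $E$, then $y-x$ is the sum of the lengths of the gaps between them. So $|e(\xi y)-e(\xi x)|$ is at most the sum of $|1-e(\xi a_j)|$ over those gaps. Adding over the steps of a chain of $q$ points gives $(q-1)/2\le V_a(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
We first approximate $e(\xi x)$ on $E$ by a step function. Let $x_1=\min E$. Given $x_i$, let $x_{i+1}$ be the least $x\in E$ with $x>x_i$ and $|e(\xi x)-e(\xi x_i)|\ge1$, if there is one. The process stops at some $x_q$ with $q\le T_E(\xi)$. Let $g$ equal $e(\xi x_i)$ on $[x_i,x_{i+1})$ for $i<q$, equal $e(\xi x_q)$ on $[x_q,1]$, and vanish elsewhere. Then
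\begin{equation}\label{eq:step}
|g(x)-e(\xi x)|<1\quad\text{and so}\quad\re\bigl(g(x)e(-\xi x)\bigr)>\tfrac12\qquad(x\in E).
\end{equation}

(i) Let $0<s<\fs E$. Choose $\mu$ on $E$ with $s<\min(1,\fs\mu)$, so that $\||\wh\mu|^2\|_{n,\theta}\lesssim2^{-ns}$.

The function $g$ has at most $2q$ discontinuities, so $\int|g(x+h)-g(x)|^2dx\le8qh$ for $h>0$. Take $h=2^{-k-1}$ with $k\ge1$. Then $|e(\eta h)-1|^2\ge2$ for $2^{k-1}<|\eta|\le2^k$, and Plancherel's theorem gives
\begin{equation}\label{eq:ghat}
\int_{2^{k-1}<|\eta|\le2^k}|\wh g(\eta)|^2d\eta\le2q\,2^{-k},\qquad\int_{|\eta|\le1}|\wh g(\eta)|^2d\eta\le1 .
\end{equation}

Let $g_\varepsilon$ be the convolution of $g$ with a centred Gaussian density of variance $\varepsilon$. Then $|\wh g_\varepsilon|\le|\wh g|$ and
\[
\int g_\varepsilon(x)e(-\xi x)\,d\mu(x)=\int\wh g_\varepsilon(\eta)\wh\mu(\xi-\eta)\,d\eta .
\]
Since $\mu$ has no atoms, $g_\varepsilon\to g$ boundedly and $\mu$-almost everywhere as $\varepsilon\to0$. By \eqref{eq:step}, \eqref{eq:ghat} and the Cauchy--Schwarz inequality,
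\[
\frac12\le\int|\wh g(\eta)||\wh\mu(\xi-\eta)|\,d\eta\le\sqrt{2T_E(\xi)}\,\sum_{k\ge0}G_k(\xi)^{1/2},
\]
where
\[
G_k(\xi)=2^{-k}\int_{|\eta|\le2^k}|\wh\mu(\xi-\eta)|^2d\eta .
\]

Now let $\xi\in[2^n,2^{n+1}]$ with $n\ge1$. For $k\ge n$, Proposition \ref{prop:basic}(iii) gives $G_k(\xi)\lesssim2^{-ks}$. Applying Cauchy--Schwarz to the other terms, we obtain
\[
\frac1{T_E(\xi)}\lesssim n\sum_{k<n}G_k(\xi)+2^{-ns}.
\]
For $k<n$, the integral $G_k(\xi)$ involves only frequencies in $[2^{n-1},2^{n+2}]$. Minkowski's integral inequality therefore gives $\|G_k\|_{n,\theta}\lesssim2^{-ns}$, uniformly in $k<n$. Thus $\|1/T_E\|_{n,\theta}\lesssim n^22^{-ns}$, and $\ind_\theta T_E\ge s$ by \eqref{eq:dyadic}.

(ii) Pass to a subsequence of the given integers $\xi$ along which $q$ is constant, each $x_i$ converges to some $y_i$, and each $e(\xi x_i)$ converges to some $c_i$. Let $I$ be a compact interval which meets $E$ and contains no $y_i$. Eventually $E\cap I$ lies in a single step of $g$, whose index $i$ does not depend on $\xi$. By \eqref{eq:step}, eventually $|e(\xi x)-c_i|<3/2$ on $E\cap I$, so a fixed arc about $-c_i$ is missed. By Rajchman's theorem $E\cap I$ is a set of uniqueness. As $E$ is a union of countably many such sets and finitely many points, Bari's theorem applies.
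\end{proof}

\subsection{Turning numbers of the random set}

In a random order, positive and negative $u_j$ cancel. This improves the bound of Corollary \ref{cor:upper}. Note that $T_{K_\omega}(\xi)$ is jointly measurable in $(\omega,\xi)$, because the chains may be chosen among the endpoints of the gaps, which are dense in $K_\omega$.

\begin{lemma}\label{lem:ET}
There is an absolute constant $C$ such that $\E\,T_{K_\omega}(\xi)\le C(1+|\psi_a(\xi)|)$ for all $\xi\ge0$.
\end{lemma}

\begin{proof}
Put $\delta=1/100$ and choose $n$ with $\sum_{j>n}|u_j|\le\delta$. Apply Lemma \ref{lem:sample} to $z_j=u_j$, $j\le n$. By \eqref{eq:sq} and \eqref{eq:lin},
\[
v\le|\psi_a(\xi)|,\qquad\Bigl|\sum_{j\le n}z_j\Bigr|\le|\psi_a(\xi)|+\delta .
\]
Write
\[
U_k=\sum_{i\le k}u_{\sigma(i)}=M_k+P_k,\qquad M_k=\sum_{i\le k}d_i,\quad P_k=\sum_{i<k}m_i .
\]

Let $x_1<\dots<x_q$ be a chain as in the definition of $T_{K_\omega}(\xi)$, and let $k_i$ be the number of gaps among $J_1,\dots,J_n$ to the left of $x_i$. Modulo $1$, the number $\xi(x_{i+1}-x_i)$ is within $\delta$ of $U_{k_{i+1}}-U_{k_i}$. Hence
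\[
|U_{k_{i+1}}-U_{k_i}|\ge\frac1{4\pi}-\delta>6\delta .
\]
So at each step of the chain either $P$ or $M$ changes by at least $3\delta$. There are at most $(3\delta)^{-1}\sum_k|m_k|$ steps of the first kind.

To count the others, define stopping times by $\nu_0=0$ and
\[
\nu_{r+1}=\min\{k>\nu_r:|M_k-M_{\nu_r}|\ge\delta\},\qquad\min\emptyset=\infty .
\]
For a step of the second kind, $(k_i,k_{i+1}]$ contains some $\nu_r$ with $r\ge1$. The number $R$ of finite $\nu_r$ with $r\ge1$ satisfies
\[
\delta^2\,\E R\le\E\sum_{r\ge1}|M_{\nu_r\wedge n}-M_{\nu_{r-1}\wedge n}|^2=\E M_n^2\le v .
\]
Altogether $\E\,T_{K_\omega}(\xi)\le1+(3\delta)^{-1}(|\sum z_j|+3\sqrt v)+\delta^{-2}v$, which proves the lemma.
\end{proof}

\section{Almost sure Fourier dimensions of complementary sets}

\begin{theorem}\label{thm:as}
Let $a$ be a gap sequence. Almost surely
\begin{equation}\label{eq:decay}
|\wh\mu_\omega(\xi)|^2\lesssim\frac{\log\xi}{1+|\psi_a(\xi)|}\qquad(\xi\ge2),
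\end{equation}
and $\fs K_\omega=\ind_\theta|\psi_a|$ for all $\theta\in[0,1]$.
\end{theorem}

Before giving the proof we draw some consequences. The first identifies the endpoint $\theta=1$.

\begin{corollary}
For every gap sequence, $\ind_1|\psi_a|=\ind_1V_a=\dim_HC_a$.
\end{corollary}

\begin{proof}
By \eqref{eq:BT}, \eqref{eq:chain} and the theorem, it is enough to know that $\dim_HK_\omega\ge\ind_0H_a$ almost surely. This is Hawkes' result, and we include the short argument. Since $1-e^{-x}\ge\min(1,x)/2$, for $0\le t<t+h\le1$ we have
\[
\PP\bigl(X(t+h)-X(t)\le r\bigr)\le e\prod_j\bigl(1-h(1-e^{-a_j/r})\bigr)\le\exp\bigl(1-hH_a(1/r)/2\bigr).
\]
Integrating in $t$ and $h$ gives $\E(\mu_\omega\times\mu_\omega)\{|x-y|\le r\}\lesssim1/H_a(1/r)$. So the expected $s$-energy of $\mu_\omega$ is finite for $0<s<\ind_0H_a$.
\end{proof}

\begin{corollary}\label{cor:doub}
If $a$ is doubling, then $|\psi_a|\sim V_a\sim H_a$ for large $\xi$. Hence almost every $E\in\Ca$ is a Salem set of dimension $\dim_HC_a$.
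\end{corollary}

\begin{proof}
Let $n=n_a(\xi)\ge1$. For $n<j\le2n$ we have $u_j=\xi a_j\ge\xi a_n/\kappa\ge1/(2\kappa)$. So $n\lesssim|\psi_a(\xi)|$ by \eqref{eq:sq}. Now use \eqref{eq:H}, \eqref{eq:chain} and \eqref{eq:BT}.
\end{proof}

\begin{corollary}\label{cor:U}
If $|\psi_a(\xi)|/\log\xi\to\infty$, then almost every $E\in\Ca$ is a set of multiplicity. If $|\psi_a(\xi)|\not\to\infty$, then almost every $E\in\Ca$ is a set of uniqueness.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:decay}. In the second case the Lipschitz function $\psi_a$ is bounded along a sequence of integers tending to infinity. By Lemma \ref{lem:ET} and Fatou's lemma, $T_{K_\omega}$ is almost surely bounded along a subsequence. Apply Theorem \ref{thm:turn}(ii).
\end{proof}

We refer to \cite{Be} for subordinators.

\begin{corollary}\label{cor:sub}
Let $Y$ be a driftless subordinator with L\'evy measure $\Pi$, and put $\psi(\xi)=\int(1-e(\xi x))\,\Pi(dx)$. Almost surely the closure $E$ of $Y([0,1])$ satisfies $\fs E=\ind_\theta|\psi|$ for all $\theta$. In particular
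\[
\dim_FE=\liminf_{\xi\to\infty}\frac{\log(1+|\psi(\xi)|)}{\log\xi}.
\]
\end{corollary}

\begin{proof}
If $\Pi$ is finite, then $E$ is finite and $\psi$ is bounded. Otherwise the sizes $a_j$ of the jumps during $[0,1]$ form an infinite, summable Poisson process of intensity $\Pi$. Given the sizes, the jump times are independent and uniform. Dilations change neither $\fs$ nor $\ind_\theta$, so the normalization $\sum a_j=1$ is immaterial, and the theorem gives $\fs E=\ind_\theta|\psi_a|$.

The difference $\psi_a(\xi)-\psi(\xi)$ is the compensated Poisson integral of the function $f(x)=1-e(\xi x)$. Here $|f|\le2$ and $\int|f|^2d\Pi\le2|\psi(\xi)|$. Bernstein's inequality for Poisson integrals gives the tail bound of Corollary \ref{cor:fr} with $v=2|\psi(\xi)|$. By the Borel--Cantelli lemma, almost surely
\[
|\psi_a(\xi)-\psi(\xi)|\le\tfrac12|\psi(\xi)|+C\log\xi
\]
for all large integers $\xi$. Both functions have bounded oscillation on intervals of length one. So $\ind_\theta|\psi_a|=\ind_\theta|\psi|$ by Proposition \ref{prop:basic}(ii).
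\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
\emph{Step 1: one frequency.} Fix $\xi$ and $\tau\ge1$. We claim that
\begin{equation}\label{eq:one}
\PP\Bigl(|\psi_a(\xi)\wh\mu_\omega(\xi)|>12\sqrt{\tau|\psi_a(\xi)|}+52\tau\Bigr)\le16e^{-\tau}.
\end{equation}
Let $n=2K$ be even, and apply Lemma \ref{lem:sample} to $z_j=e(\xi a_j)-1$, $j\le n$. Then $|d_k|\le4$, and $v\le2|\psi_a(\xi)|$ by \eqref{eq:sq}. Put $f_k=e(\xi\sum_{i\le k}a_{\sigma(i)})$, which is $\mathcal F_k$-measurable. We have
\[
f_{k+1}-f_k=f_kz_{\sigma(k+1)}=f_k\bigl(m_0+d_{k+1}+(m_k-m_0)\bigr).
\]
Summing over $0\le k<K$ gives
\[
\Bigl|m_0\sum_{k<K}f_k\Bigr|\le2+\Bigl|\sum_{k<K}f_kd_{k+1}\Bigr|+\max_{k<K}|K(m_k-m_0)| .
\]
The two martingales on the right have increments $f_{k-1}d_k$ and $-Kd_k/(n-k)$, with $k\le K$. These have modulus at most $|d_k|$, so in each case the conditional variances add up to at most $v$. By Corollary \ref{cor:fr}, outside an event of probability at most $8e^{-\tau}$,
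\[
\Bigl|m_0\sum_{k<K}f_k\Bigr|\le2+4\sqrt{v\tau}+24\tau .
\]
Reversing $\sigma$ preserves its law and replaces $f_k$ by $f_n\overline{f_{n-k}}$. So the same bound holds for the sum over $K<k\le n$. Outside an event of probability at most $16e^{-\tau}$ we therefore have
\begin{equation}\label{eq:finite}
\Bigl|\sum_{j\le n}z_j\Bigr|\,\Bigl|\frac1n\sum_{0\le k\le n,\ k\ne K}f_k\Bigr|\le12\sqrt{\tau|\psi_a(\xi)|}+52\tau .
\end{equation}

Let $n\to\infty$. The first factor tends to $|\psi_a(\xi)|$. For $k\ge1$, the sum $\sum_{i\le k}a_{\sigma(i)}$ differs from $X(\omega_{\sigma(k)})$ by at most $\sum_{j>n}a_j$. So the average in \eqref{eq:finite} equals $n^{-1}\sum_{j\le n}e(\xi X(\omega_j))+o(1)$. Almost surely $(\omega_j)$ is equidistributed, and $e(\xi X(t))$ is Riemann integrable because $X$ is monotone. Hence the second factor tends almost surely to $|\wh\mu_\omega(\xi)|$. Fatou's lemma now gives \eqref{eq:one}.

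\emph{Step 2: all frequencies.} Apply \eqref{eq:one} with $\xi=\sqrt l$ and $\tau=2\log l$, for integers $l\ge2$, and use the Borel--Cantelli lemma. Between $\sqrt l$ and $\sqrt{l+1}$ both $\psi_a$ and $\psi_a\wh\mu_\omega$ vary by $O(1)$, since $\psi_a$ and $\wh\mu_\omega$ are $2\pi$-Lipschitz and $|\psi_a|\le2\pi\xi$. Thus almost surely, with $W=1+|\psi_a|$,
\[
W(\xi)|\wh\mu_\omega(\xi)|\lesssim\sqrt{W(\xi)\log\xi}+\log\xi\qquad(\xi\ge2).
\]
This gives \eqref{eq:decay} when $W(\xi)\ge\log\xi$, and otherwise \eqref{eq:decay} is trivial. By Proposition \ref{prop:basic}(ii), $\fs K_\omega\ge\ind_\theta|\psi_a|$ for all $\theta$.

\emph{Step 3: the upper bound.} Fix $\theta$ and write $T=T_{K_\omega}$. If $\theta>0$, let $\rho_n$ be the probability measure on $[2^n,2^{n+1}]$ with density proportional to $W^{-1/\theta}$. If $\theta=0$, let $\rho_n$ be the unit mass at a point of this interval where $W$ is least. Put $Z_n=\int(T/W)\,d\rho_n$. By Lemma \ref{lem:ET}, $\E Z_n\le C$, so almost surely $Z_n\le n^2$ for large $n$. For $\theta>0$, Jensen's inequality gives
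\[
\|1/T\|_{n,\theta}=\|1/W\|_{n,\theta}\Bigl(\int(T/W)^{-1/\theta}d\rho_n\Bigr)^{\theta}\ge\frac{\|1/W\|_{n,\theta}}{Z_n}.
\]
For $\theta=0$ the resulting inequality is immediate. Since $1+T\le2T$, it follows from \eqref{eq:dyadic} and Theorem \ref{thm:turn} that almost surely
\[
\fs K_\omega\le\ind_\theta T\le\ind_\theta|\psi_a| .
\]
Almost surely $\fs K_\omega\le\ind_\theta|\psi_a|$ then holds for all rational $\theta\in[0,1]$ at once. It extends to all $\theta$ because the left side is non-decreasing, while the right side is concave and so continuous on $(0,1)$.
\end{proof}

\section{Attainable Fourier dimensions of complementary sets}

We now show that Corollary \ref{cor:upper} is sharp for every sequence.

\begin{theorem}\label{thm:max}
Let $a$ be a gap sequence.

(i) There is a perfect set $E^*\in\Ca$ supporting a measure $\mu$ with
\[
|\wh\mu(\xi)|^2\lesssim\frac{(\log\xi)^{10}}{1+V_a(\xi)}\qquad(\xi\ge2).
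\]
It satisfies $\fs E^*=\ind_\theta V_a$ for all $\theta\in[0,1]$.

(ii) For each $\gamma\in(0,1]$ there is $E\in\Ca$ with $\fs E=\ind_\theta(V_a^\gamma)$ for all $\theta$.

(iii) For each $\theta\in[0,1]$ we have $\{\fs E:E\in\Ca\}=[0,\ind_\theta V_a]$.
\end{theorem}

\begin{corollary}\label{cor:max}
(i) The family $\Ca$ contains a Salem set of dimension $\dim_HC_a$ if and only if $\beta(a)=\dim_HC_a$. In that case it contains a Salem set of every smaller dimension.

(ii) If $V_a(\xi)\not\to\infty$, then every set in $\Ca$ is a set of uniqueness. If $V_a(\xi)/(\log\xi)^{10}\to\infty$, then some set in $\Ca$ is a set of multiplicity.
\end{corollary}

\begin{proof}
The equivalence in (i) is immediate from the theorem. The set in part (ii) of the theorem has Fourier dimension $\gamma\beta(a)$, and its Hausdorff dimension is at most $\ind_1(H_a^\gamma)=\gamma\dim_HC_a$. This gives the smaller positive dimensions, and a countable set gives dimension zero. Statement (ii) follows from Corollary \ref{cor:upper}, Theorem \ref{thm:turn}(ii) and part (i) of the theorem.
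\end{proof}

Corollaries \ref{cor:doub} and \ref{cor:max}(i) together give Corollary \ref{cor:intro}.

To prove the theorem we construct a merging $b$ of $a$ with $|\psi_b|$ nearly as large as $V_a$, and then put the blocks in random order. Suppose, for instance, that $N$ of the $u_j(\xi)$ equal a small $\varepsilon$ and $N$ equal $-\varepsilon$, where $N\varepsilon$ is large. They contribute about $N\varepsilon$ to $V_a(\xi)$, but only about $N\varepsilon^2$ to $\psi_a(\xi)$. Merging them in groups of about $1/(4\varepsilon)$ of equal sign removes the loss. The difficulty is that the signs depend on $\xi$, while one merging has to serve every $\xi$.

\subsection{A few sign patterns suffice}

The next proof uses the pigeonhole bound on the size of a dissociated set, a standard tool of additive combinatorics \cite{TV}.

\begin{lemma}\label{lem:sign}
Let $d\ge2$ and $Q\ge1$ be integers with $2^d>dQ+1$. There is a family $\mathcal A$ of at most $d$ infinite subsets of $\N$ such that
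\[
\max_{A\in\mathcal A}|\psi_A(\xi)|\ge\frac{V_a(\xi)}{40d^2}-7\qquad\text{for all }\xi\in[1,Q].
\]
\end{lemma}

\begin{proof}
Write $u(\xi)=(u_j(\xi))_j\in\ell^1$. Let $s(\xi)$ be the vector with entry $1$ where $u_j(\xi)\ge0$ and entry $-1$ elsewhere, so that $s(\xi)\cdot u(\xi)=\|u(\xi)\|_1$. Put
\[
\Xi_1=\Bigl\{\xi\in\{1,\dots,Q\}:\ \|u(\xi)\|_2^2<\frac{\|u(\xi)\|_1}{2d^2}\Bigr\}.
\]
As long as $\Xi_i$ is non-empty, choose $\xi_i\in\Xi_i$ with $\|u(\xi_i)\|_1$ maximal, and put
\[
\Xi_{i+1}=\Bigl\{\xi\in\Xi_i:\ |s(\xi_i)\cdot u(\xi)|<\frac{\|u(\xi)\|_1}{2d}\Bigr\}.
\]

We claim that fewer than $d$ frequencies are chosen. Otherwise the $2^d$ subset sums of $\xi_1,\dots,\xi_d$ are integers in $[0,dQ]$, so two of them coincide. Thus $\sum_k\varepsilon_k\xi_k=0$ for some $\varepsilon_k\in\{-1,0,1\}$, not all zero. The vector $w=\sum_k\varepsilon_ku(\xi_k)$ then has integer entries, and therefore
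\begin{equation}\label{eq:int}
\|w\|_1\le\|w\|_2^2 .
\end{equation}
Let $i$ be the least index with $\varepsilon_i\ne0$, and put $S=\|u(\xi_i)\|_1$. For $k\ge i$ we have $\|u(\xi_k)\|_1\le S$. The definition of $\Xi_1$ gives
\[
\|w\|_2^2\le\Bigl(\sum_{k\ge i}\|u(\xi_k)\|_2\Bigr)^2<d^2\,\frac S{2d^2}=\frac S2 .
\]
On the other hand $\xi_k\in\Xi_{i+1}$ for $k>i$, so
\[
\|w\|_1\ge|s(\xi_i)\cdot w|\ge S-\sum_{k>i}|s(\xi_i)\cdot u(\xi_k)|\ge\frac S2 .
\]
This contradicts \eqref{eq:int} and proves the claim.

Let $\mathcal A$ consist of $\N$ and the sets $A_i=\{j:u_j(\xi_i)\ge0\}$. Each $A_i$ contains all large $j$. Let $\xi\in\{1,\dots,Q\}$. If $\xi\notin\Xi_1$, then \eqref{eq:sq} gives $|\psi_\N(\xi)|\ge4\|u(\xi)\|_1/d^2$. Otherwise $\xi\in\Xi_i\setminus\Xi_{i+1}$ for some $i$, and by \eqref{eq:lin},
\[
\frac{\|u(\xi)\|_1}{2d}\le\Bigl|2\sum_{j\in A_i}u_j(\xi)-\sum_{j\in\N}u_j(\xi)\Bigr|\le3\max_{A\in\mathcal A}|\psi_A(\xi)| .
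\]
In both cases $\max_A|\psi_A(\xi)|\ge\|u(\xi)\|_1/(6d^2)\ge V_a(\xi)/(40d^2)$. The Lipschitz bounds extend this to real $\xi\in[1,Q]$ with a loss of at most $7$.
\end{proof}

\subsection{Random mergings}

Let $\Lambda$ be a countably infinite set of labels. For each $\lambda\in\Lambda$ fix an infinite set $A_\lambda\subseteq\N$ and a number $p_\lambda>0$, with $\sum_\lambda p_\lambda\le1/40$. Independently, each $j\in\N$ receives the label $\lambda$ with probability $p_\lambda$, and receives no label with the remaining probability. Let $B_\lambda$ be the set of $j\in A_\lambda$ with label $\lambda$, and let one further block contain all the other $j$. Almost surely every block is infinite. Let $b$ be the resulting merging of $a$.

\begin{lemma}\label{lem:merge}
Put $\zeta_\lambda=p_\lambda\psi_{A_\lambda}(\xi)$ and $\Delta(\xi)=\sqrt{|\psi_a(\xi)|\log\xi}+\log\xi$. There is a constant $C$ such that almost surely, for all large $\xi$,
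\[
\frac1{40}\#\{\lambda:\tfrac12\le|\zeta_\lambda|\le1\}-C\Delta(\xi)\le|\psi_b(\xi)|\le2\sum_\lambda\min(1,|\zeta_\lambda|)+C\Delta(\xi).
\]
\end{lemma}

\begin{proof}
Put $z_j=e(\xi a_j)-1$. Changing the label of $j$ at most moves $j$ from one block to another, so it changes $\psi_b(\xi)$ by at most $2|z_j|$. Reveal the labels one at a time. The conditional expectations of the bounded variable $\psi_b(\xi)$ form a martingale converging to it, whose $j$th increment is at most $2|z_j|\le4$ in modulus. By \eqref{eq:sq}, Corollary \ref{cor:fr} applies with $v=8|\psi_a(\xi)|$. Take $\tau=2\log\xi$ for integers $\xi\ge2$, and use the Borel--Cantelli lemma and the Lipschitz bounds. We find that almost surely, for all large real $\xi$,
\[
|\psi_b(\xi)-\E\psi_b(\xi)|\le C\Delta(\xi).
\]

The extra block contributes at most $2$ to $\E\psi_b(\xi)$ in modulus. The block $B_\lambda$ contributes
\[
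\varphi_\lambda=\E\bigl(1-e(\xi b_\lambda)\bigr)=1-\prod_{j\in A_\lambda}(1+p_\lambda z_j).
\]
Clearly $\re\varphi_\lambda\ge0$ and $|\varphi_\lambda|\le2$. The numbers $1+p_\lambda z_j$ and $\exp(p_\lambda z_j)$ lie in the closed unit disc, and they differ by at most $p_\lambda^2|z_j|^2/2$ because $\re z_j\le0$. So by \eqref{eq:sq},
\[
\bigl|\varphi_\lambda-(1-\exp(-\zeta_\lambda))\bigr|\le p_\lambda|\zeta_\lambda|\le|\zeta_\lambda|/40 .
\]
As $\re\zeta_\lambda\ge0$, it follows that $|\varphi_\lambda|\le2\min(1,|\zeta_\lambda|)$. This gives the upper bound.

If $1/2\le|\zeta_\lambda|\le1$, then either $\re\zeta_\lambda\ge1/3$ or $1/3\le|\operatorname{Im}\zeta_\lambda|\le1$. In both cases $1-\re\exp(-\zeta_\lambda)\ge1/20$, so $\re\varphi_\lambda\ge1/40$. Summing the real parts gives the lower bound.
\end{proof}

\subsection{The extremal set and the intermediate values}

\begin{proof}[Proof of Theorem \ref{thm:max}]
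Write $L=\log\xi$ and $V=V_a(\xi)$.

(i) For $n\ge3$, let $\mathcal A_n$ be the family given by Lemma \ref{lem:sign} with $d=2^n$ and $Q=Q_n=2^{2^{n-1}}$. We use the labels
\[
\lambda=(n,A,k,l),\qquad n\ge3,\quad A\in\mathcal A_n,\quad0\le k<2^n,\quad1\le l\le2^k,
\]
with
\[
A_\lambda=A,\qquad p_\lambda=w_n2^{-k},\qquad w_n=\frac1{40\,n^24^n}.
\]
Then $\sum_\lambda p_\lambda\le\sum_{n\ge3}4^nw_n<1/40$. Fix a merging $b$ with infinite blocks for which the conclusion of Lemma \ref{lem:merge} holds. We claim that for all large $\xi$,
\begin{equation}\label{eq:key}
V\ge L^{10}\quad\Longrightarrow\quad|\psi_b(\xi)|\ge V/L^5 .
\end{equation}

Suppose that $V\ge L^{10}$. Let $n$ be least with $\xi\le Q_n$, so that $2^n\sim L$. By Lemma \ref{lem:sign} there is $A\in\mathcal A_n$ with $|\psi_A(\xi)|\gtrsim V/L^2$. Hence
\[
y:=w_n|\psi_A(\xi)|\gtrsim\frac{V}{L^4(\log L)^2}.
\]
For large $\xi$ we have $1\le y\le2\pi\xi w_n\le Q_n$. So there is an integer $k$ with $0\le k<2^n$ and $2^{k-1}<y\le2^k$. Each of the $2^k$ labels $\lambda=(n,A,k,l)$ has $|\zeta_\lambda|=y2^{-k}\in(1/2,1]$. Lemma \ref{lem:merge} therefore gives $|\psi_b(\xi)|\ge y/40-C\Delta(\xi)$. Since $\Delta(\xi)\le\sqrt{VL}+L\le2VL^{-9/2}$, this proves \eqref{eq:key}.

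Theorem \ref{thm:as}, applied to $b$, provides a set $F\in\mathcal C_b$ and a measure $\mu$ on $F$ with $|\wh\mu(\xi)|^2\lesssim L/(1+|\psi_b(\xi)|)$. If $V\ge L^{10}$ this is $\lesssim L^6/V$, and otherwise $|\wh\mu(\xi)|^2\le1\lesssim L^{10}/(1+V)$. By Lemma \ref{lem:fill}, $F$ is contained in a perfect set $E^*\in\Ca$. Proposition \ref{prop:basic}(ii) and Corollary \ref{cor:upper} give $\fs E^*=\ind_\theta V_a$.

(ii) Write $W_1\approx W_2$ if, for some $C$ and all large $\xi$, the ratio $(1+W_1)/(1+W_2)$ lies between $L^{-C}$ and $L^C$. By Theorem \ref{thm:as}, Proposition \ref{prop:basic}(ii) and Lemma \ref{lem:fill}, it suffices to find a merging $c$ of $a$ with $|\psi_c|\approx V_a^\gamma$. For $\gamma=1$ we may take $c=b$, by \eqref{eq:key} and the inequality $|\psi_b|\le V_a$. Every $\gamma\in(0,1)$ is a finite product of numbers in $(1/2,1)$. So it is enough to show that, for $\gamma\in(1/2,1)$, every gap sequence $b$ has a merging $c$ with $|\psi_c|\approx|\psi_b|^\gamma$.

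The construction imitates Bochner's subordination. Apply Lemma \ref{lem:merge} to the sequence $b$, with $\Lambda=\N$, $A_\lambda=\N$ and $p_\lambda=\varepsilon\lambda^{-1/\gamma}$ for a small $\varepsilon>0$. Call the merging $c$, and put $y=|\psi_b(\xi)|$. Then $\sum_\lambda\min(1,p_\lambda y)\lesssim y^\gamma$. The condition $1/2\le p_\lambda y\le1$ reads $(\varepsilon y)^\gamma\le\lambda\le(2\varepsilon y)^\gamma$, so for large $y$ it holds for $\gtrsim y^\gamma$ labels.

If $y^{\gamma-1/2}\ge L$, then $\sqrt{yL}+L=o(y^\gamma)$, and the lemma gives $|\psi_c(\xi)|\sim y^\gamma$. Otherwise both $1+y^\gamma$ and $1+|\psi_c(\xi)|$ lie between $1$ and a fixed power of $L$. Thus $|\psi_c|\approx|\psi_b|^\gamma$.

(iii) Corollary \ref{cor:upper} gives one inclusion. Since $1\le1+V_a(\xi)\lesssim\xi$, the function $\gamma\mapsto\ind_\theta(V_a^\gamma)$ is $1$-Lipschitz and is at most $\gamma$. So by (ii), every value in $(0,\ind_\theta V_a]$ is attained. The value $0$ is attained by a countable set.
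\end{proof}

\section{Examples}\label{sec:ex}

The next example separates the three indices. Fix $s\in(0,1)$ and put $Q_k=2^{2^k}$. For each $k\ge k_0$, take $N_k=\lfloor Q_k^s\rfloor$ gaps of length $1/Q_k$, which we call the gaps of generation $k$. Choose $k_0\ge1$ so that the total length is less than $1$, and add one more gap to obtain a gap sequence $a$.

\begin{proposition}
For this sequence,
\[
\alpha(a)=\max(0,3s-2),\qquad\beta(a)=\max(0,2s-1),\qquad\dim_HC_a=\frac s{2-s}.
\]
If $s<2/3$, then almost every set in $\Ca$ is a set of uniqueness. If $s\le1/2$, then every set in $\Ca$ is.
\end{proposition}

Taking $s=3/4$ gives the values quoted in the introduction. For $1/2<s<2/3$, almost no rearrangement supports a measure whose Fourier transform tends to zero, yet some rearrangement has positive Fourier dimension.

\begin{proof}
The extra gap changes $H_a$, $V_a$ and $\psi_a$ by at most $2$, so we ignore it. Let $t_k\sim Q_k^{s-1}$ be the total length of the gaps of generation at least $k$.

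Let $Q=Q_k$ and $Q/2\le\xi\le Q^2/2$. The gaps of generation greater than $k$ have $u_j=\xi a_j$, and these $u_j$ add up to $y=\xi t_{k+1}\sim\xi Q^{2s-2}$. There are $\sim Q^s$ other gaps. So $H_a(\xi)\sim Q^s+y$. The ratio $\log H_a(\xi)/\log\xi$ is asymptotically least at $\xi=Q^{2-s}$, which gives $\dim_HC_a$.

Next, $V_a(\xi)\gtrsim y\gtrsim\xi^{2s-1}$, while $V_a(Q)\lesssim Q^{2s-1}$. This gives $\beta(a)$ and, with Corollary \ref{cor:max}(ii), the last claim.

For the lower bound on $\alpha(a)$, either $|\sum_ju_j|\ge y/2$, or the $u_j$ of generation at most $k$ have a sum of modulus at least $y/2$. In the latter case $\sum_ju_j^2\gtrsim y^2/Q^s$ by Cauchy--Schwarz. So by \eqref{eq:sq} and \eqref{eq:lin},
\[
|\psi_a(\xi)|\gtrsim\min(y,y^2/Q^s)\gtrsim\xi^{3s-2}.
\]

For the upper bound we move $Q_k$ slightly, so that the linear terms cancel. Put $R_{k+1}=Q_kt_{k+1}$. For $i=k,k-1,\dots,k_0$, use division with remainder to write
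\[
R_{i+1}=\eta_it_i+R_i,\qquad\eta_i\in Q_{i-1}\mathbb Z,\quad\eta_i\ge0,\quad0\le R_i<Q_{i-1}t_i .
\]
Then $\eta_i\le Q_it_{i+1}/t_i\lesssim Q_i^s$. So $\xi:=Q_k-\sum_{i\le k}\eta_i$ satisfies $\xi\sim Q_k$ for large $k$. Put
\[
h_i=-Q_i^{-1}\sum_{l\le i}\eta_l\quad(i\le k),\qquad h_i=\xi/Q_i\quad(i>k).
\]
Then $h_i\equiv\xi/Q_i$ modulo $1$ for every $i$, and
\begin{gather*}
\sum_iN_ih_i=Q_kt_{k+1}-\sum_{i\le k}\eta_it_i=R_{k_0}\lesssim1,\\
\sum_iN_ih_i^2\lesssim\sum_{i\le k}Q_i^{3s-2}+Q_k^{2s-2}.
\end{gather*}
By \eqref{eq:taylor}, $|\psi_a(\xi)|\lesssim1+\sum_{i\le k}Q_i^{3s-2}$. This gives $\alpha(a)$. The right side is bounded when $s<2/3$, and then Corollary \ref{cor:U} applies.
\end{proof}

By Corollary \ref{cor:sub}, the range of the subordinator with L\'evy measure $\sum_kN_k\delta_{1/Q_k}$ has Fourier dimension $\max(0,3s-2)$ and Hausdorff dimension $s/(2-s)$. So it is not a Salem set.

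The failure of the Salem property always has an arithmetic cause, in the sense that the asymptotic sizes of the gaps cannot force it.

\begin{proposition}
For every gap sequence $a$ there is a gap sequence $a'$ with $a_j'/a_j\to1$ such that almost every set in $\mathcal C_{a'}$ is a Salem set of dimension $\dim_HC_a$.
\end{proposition}

\begin{proof}
Let $U_j$ be independent and uniform on $[0,1]$. Put $a'_j=a_j(1-U_j/\log(3/a_j))$ for $j\ge2$, and choose $a'_1$ to make the sum $1$. Then $H_{a'}\sim H_a$ and $n_{a'}\le n_a+1$.

If $j\ge2$ and $\xi a_j>1/2$, then $\xi a_j'$ is uniform on an interval of length at least $1/(2\log6\xi)$. Let $Y(\xi)$ be the sum of $\operatorname{dist}(\xi a'_j,\mathbb Z)^2$ over these $j$. Then $\E Y(\xi)\gtrsim(n_a(\xi)-1)/(\log\xi)^2$. Corollary \ref{cor:fr}, with $v=\E Y(\xi)$ and $\tau=2\log\xi$, shows that almost surely $Y(\xi)\ge\E Y(\xi)/2-28\log\xi$ for all large integers $\xi$. By \eqref{eq:sq} and \eqref{eq:H},
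\[
H_{a'}(\xi)\lesssim(\log\xi)^3(1+|\psi_{a'}(\xi)|)
\]
for these $\xi$, and hence for all large $\xi$. So $\ind_\theta|\psi_{a'}|=\dim_HC_a$ for all $\theta$, and Theorem \ref{thm:as} applies.
\end{proof}

\begin{remark}
The dimension formulas are exact, but the tests for multiplicity in Corollaries \ref{cor:U} and \ref{cor:max} leave a logarithmic gap, and we have not tried to optimize the exponent $10$. We do not know a necessary and sufficient condition for $\Ca$ to contain a set of multiplicity. Nor do we know which pairs $(\dim_FE,\dim_HE)$ occur in $\Ca$ for a general sequence $a$.
\end{remark}

\end{document}
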